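\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem*{notation}{Notation}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\one}{\mathbf{1}}

\numberwithin{equation}{section}

\begin{document}

\title[Smallest families of forms with a dense union]{The smallest families of positive binary quadratic forms with a dense union}
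\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The least number of positive definite binary quadratic forms which together represent half of the integers up to $X$ is shown to have order $(\log X/\log\log\log X)^{\log 2}$. This order is attained by forms $x^2+py^2$ with $p$ prime, and we find the corresponding order for every other proportion. We also prove the cutoff law for the forms $x^2+dy^2$, $d\leq Z$, predicted by Green and Soundararajan.
\end{abstract}

\maketitle

\section{Introduction}

By the theorems of Landau \cite{La} and Bernays \cite{Be}, a fixed positive definite binary quadratic form represents only about $X(\log X)^{-1/2}$ integers up to $X$. A growing number of forms is therefore needed to reach a positive proportion. For a set $\cQ$ of positive integers, put
\[
N_\cQ(X,Z)=\#\{1\leq n\leq X:\ n=x^2+dy^2\text{ for some }d\in\cQ,\ d\leq Z\}.
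\]
Hanson and Vaughan \cite{HV} proved that $N_{\mathbb N}(X,Z)\gg X$ for $Z=\log X\log\log X$. Diao \cite{Di} obtained the same bound for $N_\cQ(X,Z)$, where $\cQ$ is any set of primes $p\equiv1\pmod 4$ of positive relative density. Thus $O(\log X)$ forms suffice.

Write $L=\log\log X$, let $\log_j$ be the $j$-fold iterated logarithm, and let $\Phi$ be the standard normal distribution function. The best earlier result known to us is due to Green and Soundararajan \cite{GS}, who showed that
\begin{equation}\label{GS}
N_{\mathbb N}(X,Z)=(\Phi(\alpha)+o(1))X\quad\text{for}\quad Z=(\log X)^{\log2}\,2^{\alpha\sqrt L}.
\end{equation}
Their lower bound uses only prime values of $d$. In particular, half of the integers up to $X$ can be covered with $(\log X)^{\log 2}2^{o(\sqrt L)}$ forms.

Our main result determines the number of forms required up to a constant factor. The competing forms need not be diagonal or primitive, and their discriminants are unrestricted.

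\begin{theorem}\label{main}
Let $X$ be large, let $M\geq1$, and put
\[
\tau=\frac1{\sqrt L}\Big(\frac{\log M}{\log 2}-L+\log_4X\Big).
\]
The following hold with absolute implied constants.
\begin{enumerate}
\item[(i)] A family of at most $M$ positive definite integral binary quadratic forms represents at most $(\Phi(\tau)+O(L^{-1/2}))X$ integers in $[1,X]$.
\item[(ii)] There is a set $S$ of at most $M$ primes such that the forms $x^2+py^2$, $p\in S$, represent $(\Phi(\tau)+O(L^{-1/2}))X$ integers in $[1,X]$.
\end{enumerate}
Consequently, for fixed real $\alpha$, the least number of forms which represent at least $\Phi(\alpha)X$ integers in $[1,X]$ is
\begin{equation}\label{order}
\asymp_\alpha\Big(\frac{\log X}{\log\log\log X}\Big)^{\log2}\,2^{\alpha\sqrt{\log\log X}},
\end{equation}
whether one allows all positive definite forms or only the forms $x^2+py^2$.
\end{theorem}

To deduce (\ref{order}), note that multiplying $M$ by $2^C$ increases $\tau$ by $C/\sqrt L$, and that $\Phi'(\alpha)>0$.

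The set in (ii) is chosen with care. For an arbitrary dense set of primes, as in \cite[Theorem 1]{Di}, we show that $Z=(\log X)^{\log 2}$ already suffices. The exponent cannot be lowered.

\begin{theorem}\label{dense}
Let $\delta>0$, and let $\cQ$ be a set of primes with at least $\delta\pi(Z)$ elements up to $Z$ for all large $Z$. There is $c(\delta)>0$ such that, for fixed $\alpha$ and $Z$ as in \emph{(\ref{GS})},
\[
(c(\delta)\Phi(\alpha)+o(1))X\leq N_\cQ(X,Z)\leq(\Phi(\alpha)+o(1))X.
\]
\end{theorem}

Our last theorem concerns the full family $d\leq Z$. Let $\cA(X,k)$ be the set of $n\leq X$ with $\Omega(n)=k$. For $k$ close to $L$, it is shown in \cite[Theorems 1.3 and 1.4]{GS} that the proportion of $\cA(X,k)$ represented passes from $0$ to $1$ between $Z=2^k/k^4$ and $Z=k^32^k$. Green and Soundararajan predict \cite[\S1]{GS} that at $Z=\beta\sqrt k\,2^k$ there is a limiting proportion $p(\beta)\in(0,1)$, which tends to $0$ as $\beta\to0$ and to $1$ as $\beta\to\infty$. We prove this in a much wider range of $k$, and we compute $p(\beta)$.

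For $0\leq r<2$, let $\PP_r$ be the law of the following independent random variables, indexed by the primes $\ell$. The unit $u_\ell$ is Haar distributed in $\ZZ_\ell^\times$, and $v_\ell$ takes the value $v\geq0$ with probability $(1-r/\ell)(r/\ell)^v$. For odd $\ell$, let $\sigma_\ell=(\frac{u_\ell}{\ell})$. Put $f(\ell)=0$ if $v_\ell$ is even and $\sigma_\ell=-1$, and $f(\ell)=1$ otherwise. Let
\[
\kappa=\begin{cases}
3/2&\text{if $v_2$ is even and $u_2\equiv1\pmod 8$},\\
1&\text{if $v_2$ is even and $u_2\equiv5\pmod 8$},\\
1/2&\text{if $v_2=1$},\\
3/4&\text{otherwise},
\end{cases}
\]
and
\begin{equation}\label{sing}
\fS=\Big(\frac{2}{\pi\log2}\Big)^{1/2}2^{v_2}\kappa\prod_{\ell>2}4^{\lfloor v_\ell/2\rfloor}\Big(1+\frac{f(\ell)}\ell\Big)\Big(1-\frac1\ell\Big)^{1/2}.
\end{equation}

\begin{theorem}\label{cutoff}
Fix $\beta>0$ and $0\leq\rho<2$. Let $X,k\to\infty$ with $k/L\to\rho$. Then the proportion of $n\in\cA(X,k)$ of the form $x^2+dy^2$ with $1\leq d\leq\beta\sqrt k\,2^k$ tends to
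\[
p_\rho(\beta)=1-\EE_\rho\, e^{-\beta\fS}.
\]
We have $0<\fS<\infty$ almost surely, so $p_\rho$ increases continuously and strictly from $0$ to $1$.
\end{theorem}

The prediction of \cite{GS} is the case $\rho=1$.

\subsection{Preliminaries}

Let $d\geq1$ be square-free. We say that $d$ \emph{represents $n$ at $\ell$} if $n=x^2+dy^2$ is soluble in $\ZZ_\ell$, and \emph{locally represents} $n$ if this holds for every prime $\ell$. For non-zero $n\in\ZZ_\ell$, in terms of the Hilbert symbol,
\begin{equation}\label{hilbert}
d\text{ represents $n$ at }\ell\iff(n,-d)_\ell=1,
\end{equation}
with one exception: $d\equiv7\pmod8$ does not represent $n\equiv2\pmod4$ at $2$.

Indeed, (\ref{hilbert}) is clear when $\ZZ[\sqrt{-d}]$ is maximal at $\ell$. This leaves $\ell=2$ and $d\equiv3\pmod4$. If $d\equiv3\pmod8$, the form takes every odd value modulo $8$, so it represents exactly the elements of even valuation. If $d\equiv7\pmod 8$, it is equivalent over $\ZZ_2$ to $x^2-y^2$, which represents the units and the multiples of $4$.

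By Hilbert reciprocity, one odd prime may be omitted when testing whether a positive integer is locally represented. In particular, for a prime $p$,
\begin{equation}\label{primecrit}
\begin{gathered}
\text{if $p$ represents $n$ at $2$ and $(\tfrac{-p}\ell)=1$ for all odd $\ell\mid n$,}\\
\text{then $p$ locally represents $n$.}
\end{gathered}
\end{equation}

We use a large parameter $K$ and a fixed $\epsilon\in(0,1/20]$. For Theorems \ref{main} and \ref{dense} we take $K=L$ and $\epsilon=1/20$, and for Theorem \ref{cutoff} we take $K=k$. Set
\[
w=K^{1000},\quad D=e^{3K/4},\quad Y=\exp(K^4),\quad Y_1=\exp(e^{\epsilon K}),\quad\eta=K^{-3}.
\]
Let $\cD$ be the set of square-free $d\in[1,D]$. Let $a_0(n)$ and $a(n)$ be the largest $w$-smooth and $Y$-smooth divisors of $n$. Under $\PP_r$ we use the corresponding random integers
\[
a_0=\prod_{\ell\leq w}\ell^{v_\ell},\qquad a=\prod_{\ell\leq Y}\ell^{v_\ell},\qquad m=\prod_{w<\ell\leq Y,\ v_\ell>0}\ell.
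\]

Divide $(Y,\infty)$ into the \emph{basic intervals} $(Y(1+\eta)^i,Y(1+\eta)^{i+1}]$, $i\geq 0$. A \emph{box} is a set
\[
\{ap_1\cdots p_j:\ p_i\in I_i\text{ prime}\},
\]
where $a$ is a fixed $Y$-smooth integer and $I_1<\dots<I_j$ are distinct basic intervals. It is \emph{regular} if $j\leq2K$ and at least $0.9K$ of the $I_i$ lie above $Y_1$. Distinct boxes are disjoint. For a uniformly random element of a box, the primes $p_i$ are independent.

\subsection{General strategy}

The guiding heuristic, from \cite{GS}, is that an integer with $k$ prime factors is a norm from a given quadratic field with probability about $2^{-k}$. We first dispose of the class group, which reduces each problem to one about Legendre symbols.

\begin{prop}\label{hasse}
For all but a proportion $O_\epsilon(e^{-K/10})$ of the integers $n$ in a regular box, the equation $n=x^2+dy^2$ has an integer solution for every $d\in\cD$ which locally represents $n$.
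\end{prop}

Next we show that the prime factors above $w$ obey the heuristic for \emph{any} large set of forms. Let $\Omega_W(n)$ be the number of prime factors of $n$ exceeding $W$, with multiplicity.

\begin{prop}\label{cover}
Let $K=L$. Let $\cB$ be a set of integers $n\leq X$ defined by conditions on $a_0(n)$ and $\Omega_w(n)$ alone. For each value $a_0$ which occurs, let $S(a_0)\subset\cD$ have at least $e^{L/2}$ elements. Then for all $n\in\cB$, with
\[
\ll\frac XL+\sum_{n\in\cB}\frac{2^{\Omega_w(n)}}{|S(a_0(n))|}
\]
exceptions, some $d\in S(a_0(n))$ satisfies $(\frac{-d}\ell)=1$ for all primes $\ell>w$ dividing $n$.
\end{prop}

On the other hand, we can choose our forms so that all odd primes up to $L^{1/3}$ split. The sum of $1/\ell$ up to either $L^{1/3}$ or $w=L^{1000}$ is $\log_4X+O(1)$. This explains the triple logarithm in (\ref{order}), and why our two bounds meet. For Theorem \ref{cutoff} we compute all factorial moments of the number of $d$ which locally represent $n$, and obtain a mixed Poisson law.

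\begin{remark}
Several of our tools are borrowed. The passage from a genus to a single form was studied in \cite{Be,Bl,BF}; our version uses the subset sum argument of Erd\H os and R\'enyi \cite{ER}. Boxes of this kind appear in the work of Smith \cite{Sm}. Applying the large sieve to high powers of prime sums is familiar from the study of $L(1,\chi)$, as in \cite{GrS}. Primes $p$ for which all very small odd primes split in $\QQ(\sqrt{-p})$ are used in \cite{GS} to control $L(1,\chi)$. For the different problem of representing \emph{every} integer up to $X$, see \cite{SV}.

We do not obtain an asymptotic formula in (\ref{order}). Our constants are ineffective, because we use Siegel's theorem.
\end{remark}

\begin{notation}
The letters $p$ and $\ell$ denote primes, and $\omega(n)$ counts distinct prime factors. For $h\in\QQ^\times$, let $\chi_h$ be the primitive character attached to $\QQ(\sqrt h)$. Thus $\chi_{-d}(\ell)=(\frac{-d}{\ell})$ for $d\in\cD$ and odd $\ell$. We put $L'=L-\log_4X$. Two consequences of Selberg's formula, Lemmas \ref{EK} and \ref{smooth}, are proved in Appendix \ref{app}.
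\end{notation}

\section{Distribution of the prime factors}

\begin{lemma}\label{boxes}
The regular boxes contained in $[1,X]$ cover
\begin{enumerate}
\item[(a)] all but $O(X/L)$ integers $n\leq X$, if $K=L$ and $\epsilon=1/20$;
\item[(b)] all but a proportion $O_\rho(\epsilon)+o(1)$ of $\cA(X,k)$, if $K=k$ is as in Theorem \ref{cutoff}.
\end{enumerate}
\end{lemma}

\begin{proof}
An integer $n$ is covered if it meets three conditions:
\begin{itemize}
\item $n\leq X(1+\eta)^{-2K}$;
\item $\Omega(n)\leq2K$ and $\Omega_{2Y_1}(n)\geq0.9K$;
\item $n$ has no divisor $pp'$ with $Y<p\leq p'\leq(1+\eta)p$.
\end{itemize}
For $P\geq Y$, the prime number theorem gives
\begin{equation}\label{close}
\sum_{p>P}\ \sum_{p\leq p'\leq(1+\eta)p}\frac1{pp'}\ll\sum_{p>P}\frac{\eta}{p\log p}\ll\frac\eta{\log P}.
\end{equation}
Since $\log\log Y_1=\epsilon K$, part (a) follows from (\ref{close}) and the Tur\'an--Kubilius inequality.

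For (b), formula (\ref{sathe}) shows that the first condition fails for a proportion $o(1)$. It also gives $|\cA(X,k)|\gg X/\log X$, and
\[
|\cA(X/b,k-i)|\ll|\cA(X,k)|/b\qquad(b\leq X^{2/3},\ i=1,2).
\]
Use the latter bound for $p\leq X^{1/4}$, and the trivial bound $X/pp'$ for $p>X^{1/4}$. By (\ref{close}), the third condition then fails for a proportion $O(\eta)$. Similarly, the mean number of prime divisors in $(Y,2Y_1]$ is $O(\epsilon K)$, so there are more than $K/20$ of them only for a proportion $O(\epsilon)$. Finally, $\Omega(a(n))\leq K/20$ for almost all $n\in\cA(X,k)$, by Lemma \ref{smooth}.
\end{proof}

We need the Landau--Page form of the prime number theorem \cite[Chapters 14 and 20]{Da}. For each large $Q$ there is at most one \emph{exceptional} primitive real character $\chi^*$, of conductor $q^*\leq Q$ and with a real zero $\beta^*$ satisfying $1-\beta^*\gg1/q^*$, such that
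\begin{equation}\label{page}
\sum_{p\leq x}\chi(p)\log p=\one_{\chi=1}\,x-\one_{\chi=\chi^*}\frac{x^{\beta^*}}{\beta^*}+O(xQ^{-c_0})
\end{equation}
for all primitive $\chi$ of conductor at most $Q$ and all $x\geq\exp(\log^2Q)$. Here $c_0>0$ is absolute. Unless stated otherwise we take $Q=\exp(K^2)$, so that (\ref{page}) holds for $x\geq Y$.

\begin{lemma}\label{split}
Fix $t\geq1$. Let $d_1,\dots,d_t\in\cD$, and let $H$ be the subgroup of $\QQ^\times/\QQ^{\times2}$ generated by $-d_1,\dots,-d_t$. The proportion of primes $p$ in a basic interval with $\chi_{-d_s}(p)=1$ for all $s$ is at most $(1+O_t(e^{-K}))/|H|$. It equals $(1+O_t(e^{-K}))/|H|$ if no $\chi_h$ with $h\in H$ is exceptional.
\end{lemma}

\begin{proof}
The condition has indicator function $|H|^{-1}\sum_{h\in H}\chi_h(p)$, and the conductors are at most $4D^t\leq Q$. By (\ref{page}) and partial summation, a non-trivial, non-exceptional $\chi_h$ has mean $O(e^{-K})$ on the primes of the interval. The extra term for $\chi^*$ is negative.
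\end{proof}

Between $w$ and $Y$ we use the large sieve instead.

\begin{lemma}\label{sieve}
Let $|c_\ell|\leq1$. There are $O(e^{K/5})$ primitive characters $\chi$ of conductor at most $e^{2K}$ with
\[
\Big|\sum_{w<\ell\leq Y}\frac{c_\ell\chi(\ell)}\ell\Big|>K^{-10}.
\]
\end{lemma}

\begin{proof}
Split $(w,Y]$ into at most $2K^4$ intervals $J\subset(P,2P]$, with $P\geq w$. For each character in question, the sum over some $J$ exceeds $K^{-15}$ in modulus. Fix $J$, and let
\[
s=\lceil4K/\log P\rceil\leq1+K/(250\log K).
\]
The $s$-th power of the sum over $J$ has the form $\sum_{n\leq(2P)^s}b_n\chi(n)$, where
\[
\sum_n|b_n|^2\leq s!\Big(\sum_{\ell\in J}\ell^{-2}\Big)^s\leq(s/P)^s.
\]
By the large sieve \cite[Chapter 27]{Da},
\[
\sum_\chi\Big|\sum_n b_n\chi(n)\Big|^2\ll\big((2P)^s+e^{4K}\big)(s/P)^s\ll(2s)^s.
\]
Hence $J$ accounts for $\ll(2sK^{30})^s\leq K^{31s}\leq K^{31}e^{31K/250}$ characters. Now sum over $J$.
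\end{proof}

For $S\subset\cD$, let $S[m]$ be the set of $d\in S$ with $\chi_{-d}(\ell)=1$ for all $\ell\mid m$.

\begin{lemma}\label{medium}
For fixed even $t\geq2$, uniformly in $S\subset\cD$ and $0\leq r<2$, we have
\[
\EE_r\big(2^{\omega(m)}|S[m]|-|S|\big)^t\ll_tK^{-10}|S|^t+e^{K/4}|S|^{t-1}.
\]
\end{lemma}

\begin{proof}
Put $g_d(\ell)=2$ if $\chi_{-d}(\ell)=1$ and $g_d(\ell)=0$ otherwise, and let $g_d(m)=\prod_{\ell\mid m}g_d(\ell)$. The moment equals
\[
\sum_{d_1,\dots,d_t\in S}\EE_r\prod_{s=1}^t(g_{d_s}(m)-1).
\]
For $J\subset\{1,\dots,t\}$, independence gives
\begin{equation}\label{euler}
\EE_r\prod_{s\in J}g_{d_s}(m)=\prod_{w<\ell\leq Y}\Big(1+\frac r\ell\Big(\prod_{s\in J}g_{d_s}(\ell)-1\Big)\Big).
\end{equation}
This is always at most $K^{O_t(1)}$.

Call a tuple good if $|\sum_{w<\ell\leq Y}\ell^{-1}\prod_{s\in J}\chi_{-d_s}(\ell)|\leq K^{-10}$ for every non-empty $J$. Fixing all entries but one and using Lemma \ref{sieve}, we see that only $O_t(e^{K/5}|S|^{t-1})$ tuples are not good. Their contribution is acceptable.

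We have $g_d(\ell)=1+\chi_{-d}(\ell)$ unless $\ell\mid d$, and the primes $\ell>w$ dividing $d$ have reciprocal sum $O(K/w)$. So for a good tuple every product (\ref{euler}) is $1+O_t(K^{-10})$. The main terms cancel on expanding $\prod_s(g_{d_s}(m)-1)$.
\end{proof}

\section{Proofs of Propositions \ref{hasse} and \ref{cover}}

Let $d\in\cD$, let $G$ be the class group of invertible ideals of $\cO=\ZZ[\sqrt{-d}]$, written additively, and let $h=|G|\ll\sqrt d\log(4d)$. We recall three facts.

\begin{itemize}
\item A form class of discriminant $-4d$ represents $n$ if and only if the corresponding class in $G$ contains an integral ideal of norm $n$ \cite[Theorem 7.7]{Co}.
\item A locally represented $n\geq 1$ is represented by some form in the principal genus \cite[Chapter 9, Theorem 1.3]{Ca}, and this genus is $2G$ \cite[Theorem 3.15]{Co}.
\item For $d\leq(\log x)^{1/\epsilon}$, each class contains $(1+O_\epsilon(1/\log x))\operatorname{Li}(x)/h$ prime ideals of norm at most $x$.
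\end{itemize}
The last fact is \cite[Theorem 1.4]{TZ} for the ring class field of $\cO$ over $\QQ(\sqrt{-d})$, combined with Siegel's theorem. The latter applies because the $L$-function of a real character of $G$ is a product of two Dirichlet $L$-functions of conductors dividing $4d$.

\begin{proof}[Proof of Proposition \ref{hasse}]
Fix $d$, and condition on those $p_i$ whose intervals do not lie above $Y_1$. Then $n=bq_1\cdots q_s$, where $b$ is fixed, $0.9K\leq s\leq2K$, and the $q_i$ are independent, distinct primes not dividing $2bd$.

If $q_i$ splits in $\cO$, choose a prime $\mathfrak q_i$ above it by tossing a fair coin. For any $(g_1,\dots,g_s)\in G^s$, the third fact gives
\begin{equation}\label{tuple}
\PP(\text{each $q_i$ splits and }[\mathfrak q_i]=g_i)=\Big(\frac{1+O_\epsilon(1/K)}{2h}\Big)^s\ll_\epsilon(2h)^{-s}.
\end{equation}

In each coset of $2G$ which contains an integral ideal of norm $b$, fix one such ideal $\mathfrak b$. Suppose that $d$ locally represents $n$. Then every $q_i$ splits, and some invertible ideal of norm $n$ has its class in $2G$. This ideal factors into invertible ideals of the coprime norms $b,q_1,\dots,q_s$. Conjugating a factor changes the class by an element of $2G$. Hence, for one of our ideals $\mathfrak b$,
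\[
g:=[\mathfrak b]+g_1+\dots+g_s\in2G,\qquad\text{where }g_i=[\mathfrak q_i].
\]
If $g=\sum_{i\in J}2g_i$ for some $J\subset\{1,\dots,s-1\}$, then conjugating the $\mathfrak q_i$ with $i\in J$ turns $\mathfrak b\mathfrak q_1\cdots\mathfrak q_s$ into a principal ideal. In that case $n=x^2+dy^2$.

We now count the tuples for which $g\in2G$ but no such $J$ exists. For a uniformly random tuple in $G^s$, the element $g$ is independent of $(g_1,\dots,g_{s-1})$. The sums $\sum_{i\in J}2g_i$ with $J\ne\emptyset$ are uniform in $2G$ and pairwise independent. By Chebyshev's inequality, they all miss a given element of $2G$ with probability at most $|2G|/(2^{s-1}-1)$. There are at most $|G/2G|$ choices of $\mathfrak b$, so $O(h^{s+1}2^{-s})$ tuples can fail.

By (\ref{tuple}), $d$ represents $n$ locally but not over $\ZZ$ with probability $O_\epsilon(h4^{-s})$. The sum over $d\in\cD$ is
\[
\ll_\epsilon KD^{3/2}4^{-0.9K}\ll e^{-K/10},
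\]
because $0.9\log4-9/8>0.12$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{cover}]
Discard the integers not covered by Lemma \ref{boxes}(a), those divisible by $p^2$ for some $p>w$, and those with $a(n)>\sqrt X$. Since $\sum_{n\leq X}\log a(n)\ll X\log Y$, we lose $O(X/L)$ integers.

For a $Y$-smooth $a\leq\sqrt X$, the upper bound sieve gives
\[
\#\{n\leq X:a(n)=a\}\ll\frac Xa\prod_{\ell\leq Y}\Big(1-\frac1\ell\Big)=X\,\PP_1(a).
\]
Under $\PP_1$ the variables $a_0$ and $m$ are independent. By Lemma \ref{medium} with $t=2$, after discarding a further $O(XL^{-10})$ integers we may assume that $a(n)=a_0m$ with
\[
|S(a_0)[m]|\geq2^{-\omega(m)-1}|S(a_0)|.
\]

What remains of $\cB$ is a union of regular boxes. Fix one of them. Let $S'$ be $S(a_0)[m]$ with the exceptional $d$, if any, removed. Let $N$ count the $d\in S'$ with $\chi_{-d}(p_i)=1$ for all $i\leq j$. Lemma \ref{split} gives
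\[
\EE N=(1+O(Ke^{-K}))2^{-j}|S'|,\qquad\EE N(N-1)\leq(1+O(Ke^{-K}))4^{-j}|S'|^2.
\]
By Chebyshev's inequality (or trivially, if $S'$ is empty),
\[
\PP(N=0)\ll\frac{2^j}{|S'|+1}+Ke^{-K}\ll\frac{2^{j+\omega(m)}}{|S(a_0)|}+\frac1L.
\]
Since $j+\omega(m)=\Omega_w(n)$, the proposition follows on summing over the boxes.
\end{proof}

\section{Proof of Theorem \ref{main}}

Take $K=L$. We may assume that
\[
(\log X)^{3/5}\leq M\leq(\log X)^{7/10}.
\]
Indeed, $3/5<\log2<7/10$, so at the two endpoints $\Phi(\tau)$ is within $O(1/L)$ of $0$ and $1$ respectively. The other cases then follow by monotonicity. Put $\mu=\log M/\log2$.

\subsection{The upper bound}

Counting lattice points for a reduced form shows that a positive definite form of discriminant $-\Delta$ takes $O(X/\sqrt\Delta+\sqrt X)$ values up to $X$. So the forms with $\Delta>(\log X)^2$ contribute $O(X/L)$ in total, and we ignore them. By Lemma \ref{EK}, the number of $n\leq X$ with $\Omega_w(n)\leq\mu$ is $(\Phi(\tau)+O(L^{-1/2}))X$. It remains to show that $O(X/\sqrt L)$ represented integers have $\Omega_w(n)>\mu$.

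Write $n=a_0(n)b$. Apart from $O(X/L)$ integers, which we discard, $b$ is square-free and exceeds $\sqrt X$. Let $\cP$ be a set of primes in $(w,X]$, and let $V\geq0$ satisfy
\[
E:=\sum_{p\in\cP}\frac1p\leq\frac{L'+V}2.
\]
Let $c$ be $1$ or a prime in $(w,\log^2X]$, and let $j\geq2$. We claim that
\begin{equation}\label{HR}
\#\{n:\ \omega(b)=j,\ c\mid b,\ \text{all primes of $b$ lie in }\cP\}\ll\frac{e^VX}{c\,2^j\sqrt L}.
\end{equation}
We follow Hardy and Ramanujan. Since $\sum_{p\mid b/c}\log p\gg\log X$, we may write $n=a_0cb'p$, insert the weight $\log p/\log X$, and sum over $p$ first. With $i=j-1-\omega(c)$, the count is
\[
\ll\frac X{c\log X}\sum_{a_0}\frac1{a_0}\sum_{b'}\frac1{b'}\ll\frac{X\log w}{c\log X}\cdot\frac{E^i}{i!}\ll\frac{Xe^{-L'}}{c\,2^j}\cdot\frac{(L'+V)^i}{i!}.
\]
Now (\ref{HR}) follows from the bound $x^i/i!\ll e^x/\sqrt x$.

Consider a form of discriminant $-\Delta$, and let $\chi=\chi_{-\Delta}$. If it represents $n$, then each $p\mid b$ satisfies $\chi(p)=1$ or $p\mid\Delta$. For otherwise the form is anisotropic modulo $p$, which forces $p^2\mid n$. Take $\cP$ to be the set of primes in $(w,X]$ with $\chi(p)=1$ or $p\mid\Delta$. By (\ref{page}), whose exceptional term is negative, $\sum_{Y<p\leq X}\chi(p)/p$ is bounded above by a constant. Therefore
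\[
2E\leq L'+\sum_{w<p\leq Y}\frac{\chi(p)}p+O(1).
\]
We may always take $e^V\ll L^4$. By Lemma \ref{sieve}, we may take $V\ll1$ unless $\chi$ is one of $O(e^{L/5})$ bad characters.

Fix $j>\mu$, and count the represented $n$ with $\omega(b)=j$ by (\ref{HR}). A form whose character is not bad contributes $O(X2^{-j}/\sqrt L)$. For a bad character $\chi$ there are two cases.
\begin{itemize}
\item The $n$ with $\chi(p)=1$ for all $p\mid b$ number $O(L^4X2^{-j})$. We count them once for each $\chi$, however many forms share it.
\item The remaining $n$ have a prime $c\mid(b,\Delta)$. As $\sum_{c\mid\Delta,\,c>w}1/c\ll L/w$, they number $O(L^5w^{-1}X2^{-j})$ for each form.
\end{itemize}
The total is
\[
\ll X2^{-j}\big(M/\sqrt L+L^4e^{L/5}\big)\ll X2^{\mu-j}/\sqrt L.
\]
Summing over $j>\mu$ proves (i).

\subsection{The construction}

Put $W=L^{1/3}$ and $U=e^W$. Let $q_0$ be the product of the odd primes up to $W$, so that $8q_0\leq U^2$. To choose our primes we apply (\ref{page}) with $Q=\exp(\sqrt L/2)$. It shows that a reduced class $c'$ modulo $q'\leq U^6$ contains
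\begin{equation}\label{AP}
\frac1{\varphi(q')}\int_{D/2}^D\big(1-\one_{q^*\mid q'}\chi^*(c')x^{\beta^*-1}\big)\frac{dx}{\log x}+O(DQ^{-c_0})
\end{equation}
primes in $(D/2,D]$.

If $q^*$ exists and $q^*\leq U^3$, let $q$ be the least common multiple of $q_0$ and the odd part of $q^*$. Otherwise let $q=q_0$. For $c\in\{1,5,7\}$, define
\[
P_c=\{p\in(D/2,D]:\ p\equiv c\ (\mathrm{mod}\ 8),\ p\equiv-1\ (\mathrm{mod}\ q)\}.
\]
Then $\chi_{-p}(\ell)=1$ for all $p\in P_c$ and $\ell\mid q$.

Let $b\leq U$ be square-free and coprime to $2q$, and take $q'=8qb$ in (\ref{AP}). By the choice of $q$, either $q^*\mid8q$ and $q^*\leq U^3$, or the exceptional term is absent. In both cases the integrand depends only on $c'$ modulo $8q$, and the main term is $\gg DU^{-10}$. It follows that $|P_c|>M$, and that a proportion $(1+o(1))2^{-\omega(b)}$ of the primes $p\in P_c$ satisfy $\chi_{-p}(\ell)=1$ for all $\ell\mid b$.

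Keep each element of $P_c$ independently with probability $M/(4|P_c|)$, and call the resulting set $S_c$. By Chebyshev's inequality and a union bound, with probability $1-O(U^2/M)$ we have $|S_c|\leq M/3$ and
\begin{equation}\label{Sc}
\#\{p\in S_c:\chi_{-p}(\ell)=1\text{ for all }\ell\mid b\}\geq2^{-\omega(b)}M/5
\end{equation}
for all $b$ as above. Fix such sets, and let $S=S_1\cup S_5\cup S_7$.

Let $\cB$ be the set of $n\leq X$ with $a_0(n)\leq U$ and $\Omega_W(n)\leq\mu$. By Rankin's trick, the number of $n\leq X$ with $a_0(n)>U$ is
\[
\ll XU^{-1/\log w}(\log w)^{O(1)}\ll X/L.
\]
So Lemma \ref{EK} gives $|\cB|=(\Phi(\tau)+O(L^{-1/2}))X$.

Let $S_c(a_0)$ be the set of $p\in S_c$ with $\chi_{-p}(\ell)=1$ for all odd $\ell\mid a_0$. For $a_0\leq U$, (\ref{Sc}) gives
\[
|S_c(a_0)|\geq2^{-\Omega_W(a_0)}M/5\geq e^{L/2}.
\]
Apply Proposition \ref{cover} for each $c$. By the last part of Lemma \ref{EK}, the number of exceptions is
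\[
\ll\frac XL+\sum_{j\leq\mu}\frac{2^j}M\,\#\{n\leq X:\Omega_W(n)=j\}\ll\frac X{\sqrt L}.
\]
For every other $n\in\cB$ and each $c$, some $p\in S_c$ has $\chi_{-p}(\ell)=1$ for all odd $\ell\mid n$.

If $n\not\equiv2\pmod4$, choose $c=7$; then $p$ represents $n$ at $2$ by (\ref{hilbert}). If $n\equiv 2\pmod 4$, choose $c\equiv n-1\pmod8$; then $n-p$ is a square in $\ZZ_2$. In both cases $p$ locally represents $n$, by (\ref{primecrit}). By Proposition \ref{hasse} and Lemma \ref{boxes}(a), all but $O(X/L)$ of these $n$ are represented over $\ZZ$. Together with (i), this proves (ii).\qed

\section{Proof of Theorem \ref{dense}}

The upper bound follows from Theorem \ref{main}(i), or from (\ref{GS}). For the lower bound take $K=L$, and let $A$ be a large absolute constant. For odd square-free $b\leq L^A$, put
\[
\gamma(b)=\frac1{\pi(Z)}\sum_{p\in\cQ,\ p\leq Z}\Big(\frac{-p}b\Big),
\]
so that $\gamma(1)\geq\delta$. Consider the functions $p\mapsto(\frac{-p}b)$ on the primes up to $Z$, with the uniform probability measure. As $\log Z\asymp L$, the Siegel--Walfisz theorem shows that their Gram matrix differs from the identity by $O(L^{-2A})$ in each entry. Its norm is therefore at most $2$, and so $\sum_b\gamma(b)^2\leq2$.

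Let $W=W(\delta)$ be large, and condition $\PP_1$ on the event that $a_0$ has no prime factor up to $W$. By the Cauchy--Schwarz inequality, the conditional mean of $\sum_{b\mid a_0,\,1<b\leq L^A}|\gamma(b)|$ is at most
\[
\sum_{W<b\leq L^A}\frac{|\gamma(b)|}b\ll W^{-1/2},
\]
where $b$ is always odd and square-free. The conditional mean of $\log a_0$ is $O(\log L)$. By Markov's inequality, with conditional probability at least $1/2$ we have $a_0\leq L^A$ and
\[
\frac1{\pi(Z)}\sum_{p\in\cQ,\ p\leq Z}\ \prod_{\ell\mid a_0}\Big(1+\Big(\frac{-p}\ell\Big)\Big)=\sum_{b\mid a_0}\gamma(b)\geq\frac\delta2.
\]
Let $\mathcal G$ be the set of these odd integers $a_0$, so that $\PP_1(a_0\in\mathcal G)\gg_\delta1$. For $a_0\in\mathcal G$, let $S(a_0)$ be the set of $p\in\cQ$, $p\leq Z$, with $\chi_{-p}(\ell)=1$ for all $\ell\mid a_0$. The primes $p\mid a_0$ contribute $o(1)$ to the last display, so
\[
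|S(a_0)|\geq\tfrac13\delta\,2^{-\omega(a_0)}\pi(Z)\geq e^{L/2}.
\]

Let $\cB$ be the set of $n\leq X$ with $a_0(n)\in\mathcal G$ and
\[
L-L^{2/3}\leq\Omega(n)\leq L+\alpha\sqrt L-L^{1/4}.
\]
For $r=1+O(L^{-1/3})$ and $a_0\leq L^A$ we have $\PP_r(a_0)\sim\PP_1(a_0)$. Hence Lemma \ref{smooth} and the Erd\H os--Kac theorem give $|\cB|\geq(4c(\delta)\Phi(\alpha)+o(1))X$ for some $c(\delta)>0$.

In a regular box of odd integers, a proportion $1/4+o(1)$ are congruent to $1$ modulo $8$, and these are squares in $\ZZ_2$. By Lemma \ref{boxes}(a), the same holds for $\cB$. On $\cB$ we have
\[
2^{\Omega_w(n)}/|S(a_0(n))|\ll_\delta2^{\Omega(n)}/\pi(Z)=o(1).
\]
The theorem now follows from Proposition \ref{cover}, (\ref{primecrit}) and Proposition \ref{hasse}.\qed

\section{Proof of Theorem \ref{cutoff}}

We first check that (\ref{sing}) converges. We have $\PP_r(v_\ell\geq2)\ll\ell^{-2}$. When $v_\ell\leq1$, the logarithm of the factor at $\ell$ is
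\[
\frac{\sigma_\ell}{2\ell}+O\Big(\frac{v_\ell}\ell+\frac1{\ell^2}\Big).
\]
The series $\sum\sigma_\ell/\ell$ converges almost surely, and $\EE_r(v_\ell/\ell)\ll\ell^{-2}$ for odd $\ell$. Hence $0<\fS<\infty$ almost surely, and the tail of the product tends to $1$ in probability, uniformly in $r$. In particular, the law of $\fS$ depends continuously on $r\in[0,2)$.

From now on $K=k$, $r=k/L$ and $Z=\beta\sqrt k\,2^k\leq D$. It suffices to consider square-free $d$. Let $R$ be the set of odd primes dividing $a_0$ to an odd power. Fix a large $A$. Call $a_0$ \emph{tame} if
\[
a_0\leq K^A,\qquad\Omega(a_0)-|R|\leq A,\qquad\sum_{\ell\in R}1/\ell\leq A.
\]
Call $a$ tame if in addition $a=a_0m$ and $\omega(m)\leq20\log K$. Let $\cT$ be the event that $a$ is tame. The mean of $\omega(m)$ is at most $8\log K$, so the inequalities of Markov and Chebyshev give
\begin{equation}\label{tame}
\PP_r(\cT)\geq1-O_\rho(1/A)-o(1).
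\end{equation}
For tame $a_0$, the divisor bound gives $2^{\Omega(a_0)}\ll_A2^{|R|}\ll_AK^{1/20}$.

Put $\nu_\ell=\ell^{v_\ell}u_\ell$. Let $S^\nu$ be the random set of square-free $d\leq Z$ which represent $\nu_\ell$ at $\ell$ for every $\ell\leq Y$, and define
\[
\lambda=2^{1-k+\Omega(a)}|S^\nu|.
\]
In the next two lemmas, implied constants may depend on $A,\beta,\rho,\epsilon$ and $t$.

\begin{lemma}\label{moments}
Fix $t\geq1$. Let $n$ be uniformly distributed in a regular box contained in $\cA(X,k)$, whose smooth part $a$ is tame. Let $N$ be the number of square-free $d\leq Z$ which locally represent $n$. Then, uniformly in the box,
\[
\EE\,N(N-1)\cdots(N-t+1)=\EE_r(\lambda^t\mid a)+o(1).
\]
\end{lemma}

\begin{proof}
Here $j=k-\Omega(a)$, so $Z\leq2^jK^{O(1)}$. We may omit the condition at $p_j$, by reciprocity. Thus $d$ locally represents $n$ if and only if it represents $n$ at every $\ell\leq Y$, and $\chi_{-d}(p_i)=1$ for all $i<j$. The first of these conditions depends only on $n/a$ modulo $8d$.

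Fix $d_1,\dots,d_t$, and condition on $p_1,\dots,p_{j-1}$. Since $p_j>Y_1$, the Siegel--Walfisz theorem shows that $n/a$ is uniformly distributed on the reduced classes modulo $8d_1\cdots d_t$, up to an error $O(e^{-tK})$ in total variation. So the probability that all the $d_s$ locally represent $n$ is
\begin{equation}\label{joint}
\PP_r(d_1,\dots,d_t\in S^\nu\mid a)\prod_{i<j}\PP\big(\chi_{-d_s}(p_i)=1\text{ for all }s\big)+O(e^{-tK}).
\end{equation}
We must sum this over tuples with distinct entries. The error terms contribute $o(1)$. For comparison,
\begin{equation}\label{lam}
\EE_r(\lambda^t\mid a)=2^{-(j-1)t}\sum_{d_1,\dots,d_t}\PP_r(d_1,\dots,d_t\in S^\nu\mid a).
\end{equation}

Let $H$ be as in Lemma \ref{split}. Suppose that $|H|=2^t$ and that no $\chi_h$ is exceptional. Then the product in (\ref{joint}) is $2^{-(j-1)t}(1+O(Ke^{-K}))$. Such tuples therefore contribute the same amount to both sums, up to $o(1)$.

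In any other tuple, some entry is determined by the rest in $O(1)$ ways. There are $O(Z^{t-1})$ such tuples, and they contribute $O(Z^{t-1}2^{-jt})=o(1)$ to (\ref{lam}). By the upper bound in Lemma \ref{split}, those with $|H|=2^t$ also contribute $o(1)$ to the sum of (\ref{joint}).

It remains to treat tuples of distinct entries with $|H|=2^{t'}$, where $t'<t$. After reordering, $-d_1,\dots,-d_{t'}$ is a basis of $H$, and it determines the other entries in $O(1)$ ways. Moreover, we may assume that $d_1\cdots d_sd_{t'+1}$ is a square for some $s$ with $2\leq s\leq t'$. Here $s\geq2$ because $-d_{t'+1}$ is not a square and the entries are distinct. By the divisor bound, there are at most $Z^{(s+1)/2+o(1)}\ll Z^{s-1/3}$ choices for these $s+1$ entries. So there are $O(Z^{t'-1/3})$ tuples. By Lemma \ref{split}, they contribute $O(Z^{t'-1/3}2^{-jt'})=o(1)$.
\end{proof}

\begin{lemma}\label{intensity}
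Under $\PP_r$, the variable $(\lambda-\beta\fS)\one_\cT$ tends to $0$ in probability. Moreover, there is $C=C(A,\beta)$ such that for every even $t\geq2$,
\[
\limsup_{X\to\infty}\EE_r(\lambda^t\one_\cT)\leq(C\log2t)^t.
\]
\end{lemma}

\begin{proof}
Let $S_0$, $f_0$ and $\fS_0$ be defined like $S^\nu$, $f$ and $\fS$, but with $v_\ell$ replaced by $0$ for all $\ell>w$. They are independent of $m$. By the tail estimates above, $\fS_0-\fS\to0$ in probability. We first study
\[
\lambda_0=2^{1-k+\Omega(a_0)}|S_0|,
\]
conditionally on a tame value of $a_0$. Extend $f_0$ to a multiplicative function supported on the odd square-free integers. Put $q=\prod_{\ell\in R}\ell\leq K^A$ and
\[
T(x,\chi)=\sum_{d\leq x}f_0(d)\chi(d).
\]

\emph{Step 1: expansion in characters.}
Write a square-free $d\leq Z$ as $bd'$, with $b\mid2q$ and $(d',2q)=1$. By (\ref{hilbert}), the conditions for $d\in S_0$ at the primes not dividing $2q$ say that $f_0(d')=1$. Given $b$, the condition at $\ell\in R$ prescribes $(\frac{d'}\ell)$. The condition at $2$ restricts $d'$ to a proportion $\theta_1$ of the odd classes modulo $8$ if $b$ is odd, and to a proportion $\theta_2$ if $b$ is even. In the four cases defining $\kappa$, (\ref{hilbert}) and its exception give respectively
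\[
(\theta_1,\theta_2)=(1,1),\quad(1,0),\quad(\tfrac14,\tfrac12),\quad(\tfrac12,\tfrac12).
\]
Thus $\kappa=\theta_1+\theta_2/2$.

Expand these conditions in the $2^{|R|+2}$ real characters modulo $8q$. Since $f_0=1$ on $R$, the principal character $\chi_0$ satisfies $\sum_{b\mid q}T(x/b,\chi_0)=T(x,1)$. We obtain
\begin{equation}\label{expand}
2^{|R|}|S_0|=\theta_1T(Z,1)+\theta_2T(Z/2,1)+O\Big(\sum_{b\mid2q}\ \sum_{\chi\ne\chi_0}|T(Z/b,\chi)|\Big).
\end{equation}

\emph{Step 2: the sums $T(x,\chi)$.}
Let $\chi$ be the constant function $1$ or a non-principal real character modulo $8q$. Put $x_0=\exp(K^{1/10})$. By Hoeffding's inequality and a union bound, outside an event $\mathcal E$ of probability $O(e^{-K})$ we have
\[
\Big|\sum_{2<\ell\leq x}\sigma_\ell\chi(\ell)\log\ell\Big|\leq x^{2/3}
\]
for all such $\chi$ and all $x\geq x_0$. Since $f_0(\ell)=(1+\sigma_\ell)/2$ for $\ell\nmid2q$, the Siegel--Walfisz theorem then gives
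\[
\sum_{\ell\leq x}f_0(\ell)\chi(\ell)\log\ell=\tfrac12\one_{\chi=1}\,x+O(x/K)\qquad(x\geq x_0).
\]
For $x<x_0$ this sum is $O(x)$. As in Wirsing's method, for $\sqrt Z\leq x\leq Z$ we deduce that
\begin{align*}
T(x,\chi)\log x&=\sum_{d\leq x}f_0(d)\chi(d)\sum_{\ell\leq x/d}f_0(\ell)\chi(\ell)\log\ell+O(x)\\
&=\one_{\chi=1}\,\frac x2\sum_{d\leq x}\frac{f_0(d)}d+O(xK^{1/10}).
\end{align*}
In particular $T(Z/2,1)=\frac12T(Z,1)+O(ZK^{-9/10})$, and the error term in (\ref{expand}) is $O(ZK^{-4/5})$. Therefore, outside $\mathcal E$,
\begin{equation}\label{lam0}
\lambda_0=2^{\Omega(a_0)-|R|}\,\kappa\,\frac{\beta\sqrt k}{\log Z}\sum_{d\leq Z}\frac{f_0(d)}d+O(K^{-3/10}).
\end{equation}

\emph{Step 3: the limit and moments of $\lambda_0$.}
For $s>0$ we have $\sum_df_0(d)d^{-1-s}=\zeta(1+s)^{1/2}F(s)$, where
\[
F(s)=\prod_\ell\big(1+f_0(\ell)\ell^{-1-s}\big)\big(1-\ell^{-1-s}\big)^{1/2}.
\]
Fix signs for which $\sum\sigma_\ell/\ell$ converges. For fixed $\xi>0$ we have $F(\xi/\log Z)/F(0)\to1$, uniformly in $R$. Indeed, $\sum\sigma_\ell\ell^{-1-s}$ is right-continuous at $s=0$ by Abel's theorem, the terms of second order converge uniformly, and the primes in $R$ change the logarithm of the ratio by $O(\xi\log w/\log Z)$.

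Consider the measure with mass $f_0(d)/(dF(0)\sqrt{\log Z})$ at each point $\log d/\log Z$. Its Laplace transform tends to $\xi^{-1/2}$, which is the transform of $dx/\sqrt{\pi x}$. The continuity theorem \cite[\S XIII.1]{Fe}, applied along any sequence of sets $R$, gives
\[
\sum_{d\leq Z}\frac{f_0(d)}d\sim\frac2{\sqrt\pi}F(0)\sqrt{\log Z},
\]
uniformly in $R$. We insert this in (\ref{lam0}), noting that $\log Z\sim k\log2$ and
\[
2^{\Omega(a_0)-|R|}=2^{v_2}\prod_{2<\ell\leq w}4^{\lfloor v_\ell/2\rfloor}.
\]
It follows that $\lambda_0-\beta\fS_0\to0$ in probability, uniformly in tame $a_0$.

Next, bound the sum in (\ref{lam0}) by $\exp(\sum_{\ell\leq Z}f_0(\ell)/\ell)$. Outside $\mathcal E$ this gives
\[
\lambda_0\ll_{A,\beta}1+\exp\Big(\sum_{2<\ell\leq Z}\frac{\sigma_\ell}{2\ell}\Big).
\]
The $t$-th moment of the exponential is at most
\[
\prod_\ell\cosh\Big(\frac t{2\ell}\Big)\leq\exp\Big(\sum_{\ell\leq t}\frac t\ell+\sum_{\ell>t}\frac{t^2}{\ell^2}\Big)\leq(C'\log2t)^t,
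\]
with $C'$ absolute. On $\mathcal E$ we use the trivial bound $\lambda_0\ll K$. Thus $\EE_r(\lambda_0^t\mid a_0)\leq(C\log2t)^t+o(1)$ for each $t\geq1$.

\emph{Step 4: the primes between $w$ and $Y$.}
Put $\lambda_1=2^{1-k+\Omega(a_0)+\omega(m)}|S_0[m]|$. For even $t$ and tame $a_0$, Lemma \ref{medium} gives
\[
\EE_r\big((\lambda_1-\lambda_0)^t\mid a_0\big)\ll K^{-10}\EE_r(\lambda_0^t\mid a_0)+Ke^{K/4}2^{-K}\EE_r(\lambda_0^{t-1}\mid a_0)=o(1).
\]
On $\cT$, the set $S_0[m]$ consists of the elements of $S^\nu$ coprime to $m$. At most $Z\omega(m)/w$ integers up to $Z$ are not coprime to $m$. Since $2^{\omega(m)}\leq K^{14}$ on $\cT$, we have there $|\lambda-\lambda_1|\ll K^{16}/w$. Both assertions now follow from Step 3 and Minkowski's inequality.
\end{proof}

We can now finish the proof of Theorem \ref{cutoff}. Fix an even $t$, and consider a box as in Lemma \ref{moments}. Compare the Bonferroni inequalities for $\PP(N=0)$ with the Taylor expansion of $e^{-\lambda}$. By that lemma,
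\[
\big|\PP(N=0)-\EE_r(e^{-\lambda}\mid a)\big|\leq\frac2{t!}\,\EE_r(\lambda^t\mid a)+o(1).
\]
By Proposition \ref{hasse}, the proportion of the box not of the form $x^2+dy^2$ with $d\leq Z$ is $\PP(N=0)+o(1)$.

Sum over the boxes, using Lemmas \ref{boxes}(b), \ref{intensity} and \ref{smooth} together with (\ref{tame}). The proportion of $\cA(X,k)$ which is not represented equals
\[
\EE_\rho\,e^{-\beta\fS}+O_\rho\Big(\epsilon+\frac1A+\frac{(C\log2t)^t}{t!}\Big)+o(1).
\]
Let $X\to\infty$, then $t\to\infty$, and finally $A\to\infty$ and $\epsilon\to0$.\qed

\appendix

\section{Counting integers by their prime factors}\label{app}

Selberg's formula \cite[\S7.4]{MV} states that, uniformly for $|z|\leq r_0<2$,
\[
\sum_{n\leq x}z^{\Omega(n)}=x(\log x)^{z-1}\big(zG(z)+O(1/\log x)\big),
\]
where
\[
G(z)=\frac1{\Gamma(z+1)}\prod_p\Big(1-\frac zp\Big)^{-1}\Big(1-\frac1p\Big)^z.
\]
The function $G$ is holomorphic for $|z|<2$ and positive on $[0,2)$, and $G(1)=1$.

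Let $h$ be a multiplicative function supported on the $\exp(16L^4)$-smooth integers, with $|h(p^i)|\leq2$. Then $\sum_b|h(b)|/b\leq L^{O(1)}$. By Rankin's trick, the terms $b>\exp(L^6)$ contribute at most $e^{-L^2/16}L^{O(1)}$ to this sum. Hence Selberg's formula gives, for $X\exp(-L^6)\leq x\leq X$,
\begin{equation}\label{conv}
\sum_{n\leq x}(z^\Omega*h)(n)=x(\log X)^{z-1}\Big(zG(z)\sum_b\frac{h(b)}b+O\big((\log X)^{-1/2}\big)\Big).
\end{equation}

\begin{lemma}\label{EK}
Uniformly for $L^{1/3}\leq W\leq L^{1000}$ and real $\mu$, we have
\[
\frac1X\#\{n\leq X:\Omega_W(n)\leq\mu\}=\Phi\Big(\frac{\mu-L'}{\sqrt L}\Big)+O(L^{-1/2}).
\]
In particular, $\Omega_W$ takes any given value at $O(X/\sqrt L)$ integers up to $X$.
\end{lemma}

\begin{proof}
Let $|z|=1$, and take $h(b)=(1-z)^{\omega(b)}$ on the $W$-smooth integers. Then $z^\Omega*h=z^{\Omega_W}$, and (\ref{conv}) gives
\[
\frac1X\sum_{n\leq X}z^{\Omega_W(n)}=e^{L'(z-1)}H(z)+O\big((\log X)^{-1/2}\big),
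\]
where
\[
H(z)=zG(z)e^{(z-1)\log_4X}\prod_{\ell\leq W}\Big(1+\frac{1-z}{\ell-1}\Big).
\]
Since $\log\log W=\log_4X+O(1)$, the function $H$ is uniformly bounded on $|z|\leq3/2$. Also $H(1)=1$, so $H(z)=1+O(|z-1|)$ on the unit circle.

For $0\leq\mu\leq2L$, multiply by $\sum_{0\leq i\leq\mu}z^{-i}\ll\min(L,|z-1|^{-1})$ and average over the circle. We find that the proportion in question differs by $O(L^{-1/2})$ from the probability that a Poisson variable of mean $L'$ is at most $\mu$. By the Berry--Esseen theorem, that probability is $\Phi((\mu-L')/\sqrt{L'})+O(L^{-1/2})$. Replacing $\sqrt{L'}$ by $\sqrt L$ costs $O(\log_4X/L)$. Other values of $\mu$ follow by monotonicity.
\end{proof}

\begin{lemma}\label{smooth}
Let $k\to\infty$, $r=k/L\to\rho\in[0,2)$ and $K\sim k$. Then
\begin{equation}\label{sathe}
|\cA(X,k)|\sim G(r)\frac X{\log X}\frac{L^{k-1}}{(k-1)!}.
\end{equation}
Uniformly for $Y$-smooth $a\leq\exp(K^5)$ with $\Omega(a)\leq K^{1/4}$, the proportion of $n\in\cA(X,k)$ with $a(n)=a$ is asymptotic to
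\[
\PP_r(a)=\frac{r^{\Omega(a)}}a\prod_{\ell\leq Y}\Big(1-\frac r\ell\Big).
\]
These values of $a$ have total probability $1-o(1)$.
\end{lemma}

\begin{proof}
Formula (\ref{sathe}) is the Sathe--Selberg theorem \cite[Theorem 7.19]{MV}. Next, let $h(b)=(-z)^{\omega(b)}$ on the square-free $Y$-smooth integers, and take $x=X/a$ in (\ref{conv}). This gives
\[
\sum_{\substack{n\leq X\\a(n)=a}}z^{\Omega(n)}=\frac{Xe^{Lz}}{a\log X}\cdot z^{\Omega(a)}\Big(zG(z)\prod_{\ell\leq Y}\Big(1-\frac z\ell\Big)+O\big((\log X)^{-1/2}\big)\Big).
\]
We extract the coefficient of $z^k$ by Cauchy's formula on the circle $z=re^{i\theta}$, where
\[
|e^{Lz}z^{-k}|=e^kr^{-k}e^{-k(1-\cos\theta)}.
\]
By Stirling's formula, the integral of this over $\theta$ is $O(L^k/k!)$.

Put $B=r^{\Omega(a)+1}G(r)\prod_{\ell\leq Y}(1-r/\ell)$. The factor after the dot is $(1+o(1))B$ for $|\theta|\leq k^{-1/3}$, and it is at most $k^{O(1)}B$ in modulus on the whole circle. Hence the range $k^{-1/3}<|\theta|\leq\pi$ is negligible, and the coefficient is
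\[
(1+o(1))\frac{BX}{a\log X}\frac{L^k}{k!}.
\]
Dividing by (\ref{sathe}) gives the stated proportion. The last assertion follows from Markov's inequality, since $\EE_r\log a\ll K^4$ and $\EE_r\Omega(a)\ll\log K$.
\end{proof}

\end{document}
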